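# A Short Proof of the Mean-field Limit for Semi-supervised Glauber Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Glauber dynamics proposed by Avrachenkov and Goldsztajn for semi-supervised community detection in a Stochastic Block Model (SBM) whose mean degree diverges arbitrarily slowly. We give a short proof of their mean-field limit and almost exact recovery theorems. The proof compares the dynamics with independent spins that become correct when first updated, and bounds the expected number of wrong updates by Grönwall's inequality. The resulting error due to the graph is exponentially small in the mean degree. We also show that the temperature condition in the original rate of convergence lacks a constant, and we find the sharp value of that constant.

*Key words:* community detection, stochastic block model, Glauber dynamics, mean-field limit, coupling.

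## 1 Introduction

Semi-supervised community detection asks for the communities of a graph when a few nodes have known labels. Avrachenkov and Goldsztajn [1] encode the labels as spins, guess the unknown ones at random, and run the Glauber dynamics of an Ising model with a penalty on the total magnetization. Their main theorem says that, in the SBM, the magnetizations of the two communities follow a linear differential equation in the limit.

The difficulty is that the spins depend on the graph at positive times, while the flip rates become discontinuous in the limit. In [1] this is resolved by a concentration estimate that holds simultaneously for exponentially many configurations. That estimate is then combined with stochastic integral equations, tightness, Skorohod's representation theorem and a separate continuation argument for each theorem.

We avoid these steps by asking what would happen if every update produced the true label. The spins would then be independent of each other and of the graph, and their means would solve the differential equation exactly. Hence it suffices to count the wrong updates. At low temperature, a wrong update essentially requires either a large deviation in this ideal system or a constant fraction of neighbors that erred earlier. The first cause is rare, and the second occurs at a rate bounded by a multiple of the number of earlier errors. This gives a linear inequality for a single expectation.

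### 1.1 Overview of main results

Let $\lambda_n$ be the scale of the mean degree and $\beta_n$ the inverse temperature.

1. *Mean-field limit.* Theorem 1 is the main theorem of [1], with the correction described in item 3. Its whole proof is in Sections 4–6. The error due to the graph is $O(e^{-c\lambda_n})$, where [1] obtains the order $1/\lambda_n$.

2. *Almost exact recovery.* Theorem 2 follows from the same estimate. It extends the corresponding theorem of [1] to longer running times and higher temperatures.

3. *Temperature condition.* The rate of convergence in [1] is stated under a condition involving $e^{-\beta_n\lambda_n}$. The correct condition involves $e^{-\kappa\beta_n\lambda_n}$, with $\kappa$ below an explicit constant $\kappa_*$. The original rate statement follows from ours if $\kappa_*>1$, and we show that it is false if $\kappa_*\le1$.

### 1.2 Related work

The closest work is [1], and we know of no other proof of its theorems. Our argument has precedents in two areas.

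#### 1.2.1 Couplings with independent particles

Driving a particle system and independent copies of its limit with the same noise, and then applying Grönwall's inequality, is the classical method described in [11]. It was used for diffusions on graphs in [4] and for queues on graphs in [3]. The interactions in those papers are Lipschitz, whereas here the rates have no useful Lipschitz constant. We compensate by splitting the error into an ideal term and a term proportional to past errors, a device familiar from the analysis of iterative clustering algorithms [6].

#### 1.2.2 Majority dynamics

Without the penalty and at zero temperature, the dynamics are an asynchronous form of label propagation [10]. The idea that most nodes adopt the favored sign at their first update appears in [9], for high-dimensional lattices, where dependence is controlled through bootstrap percolation. Dense Erdős–Rényi graphs are treated in [7] by revealing the edges gradually. More recently, [5] analyzed synchronous majority dynamics on an SBM that is resampled at each step; here the graph is sampled only once.

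### 1.3 Standard notation

We write $\|\cdot\|$ for the maximum norm on $\mathbb R^2$. For processes, $X_n\Rightarrow X$ denotes weak convergence in the topology of uniform convergence on compact sets. If $X$ is deterministic, this means that $\sup_{t\le T}\|X_n(t)-X(t)\|\to0$ in probability for every $T$. The positive constants $c$ and $C$ may change between lines but do not depend on $n$, $t$, $\lambda_n$ or $\beta_n$.

We use two classical inequalities. Bernstein's inequality [2, Chapter 2] implies that if the $X_i$ are independent, $|X_i|\le B$ and $\sum_iEX_i^2\le s$, then

$$P\Big(\Big|\sum_i(X_i-EX_i)\Big|\ge y\Big)\le2\exp\Big(-\frac{y^2}{2s+2By}\Big)\quad\text{for all }y>0.\tag{1}$$

If $F_N$ is the empirical distribution function of $N$ independent samples from any distribution function $F$, the Dvoretzky–Kiefer–Wolfowitz inequality [8] gives $P(\sup_t|F_N(t)-F(t)|>y)\le2e^{-2Ny^2}$. Integrating over $y$,

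$$E\sup_t|F_N(t)-F(t)|\le\sqrt{\pi/(2N)}.\tag{2}$$

### 1.4 Organization of the paper

Section 2 defines the model and Section 3 states the results. Section 4 constructs the coupling and states the key estimate, from which Section 5 deduces both theorems. The estimate is proved in Section 6, and Section 7 lists open problems. The appendices are not needed for the theorems: Appendix A shows that the temperature condition is sharp, and Appendix B treats more general initial conditions.

## 2 Problem formulation

The model is that of [1]. The node set $\mathcal V_n$ has size $V_n$ and consists of two communities $\mathcal V_n^1$ and $\mathcal V_n^2$, whose sizes satisfy $V_n^k/n\to v^k\in(0,\infty)$. The true label $x(u)$ equals $1$ on $\mathcal V_n^1$ and $-1$ on $\mathcal V_n^2$.

Edges are independent. They have probability $a_n=a\lambda_n/n\le1$ inside a community and $b_n=b\lambda_n/n$ between communities, where $a>b>0$ and $\lambda_n\to\infty$. We write $u\sim w$ for adjacent nodes.

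### 2.1 Glauber dynamics

Fix $\alpha\in\mathbb R$, let $\alpha_n=\alpha\lambda_n/n$, and set

$$J(u,w)=\mathbf 1_{\{u\sim w\}}-\alpha_n\quad\text{if }u\ne w,\qquad J(u,u)=0.$$

In a configuration $\sigma\in\{-1,1\}^{\mathcal V_n}$, flipping the spin of $u$ changes the penalized Ising energy by

$$\Delta_n(\sigma,u)=2\sigma(u)\sum_wJ(u,w)\sigma(w).\tag{3}$$

The Glauber dynamics $\sigma_n(t)$ perform this flip at rate $r(\beta_n\Delta_n(\sigma,u))$, where $r(y)=1/(1+e^y)$ and $\beta_n\in(0,\infty]$. When $\beta_n=\infty$, we read $r(\beta_ny)$ as $1$, $1/2$ or $0$ according as $y<0$, $y=0$ or $y>0$. In all cases $r(\beta_ny)+r(-\beta_ny)=1$, and $r(\beta_ny)\le e^{-\beta_ny}$ for $y>0$.

### 2.2 Semi-supervised learning algorithm

Each label is disclosed with probability $\eta\in(0,1)$, independently of the other labels and of the graph. Disclosed nodes start at their true label, and the others start at independent uniform spins. All spins then follow the Glauber dynamics, and the output is the configuration at a chosen time.

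## 3 Main results

Define the magnetizations and their limit by

$$z^k(\sigma)=\frac1{V_n^k}\sum_{u\in\mathcal V_n^k}\sigma(u),\qquad z_n(t)=z(\sigma_n(t)),\qquad z_\infty(t)=(m(t),-m(t)),$$

where $z=(z^1,z^2)$ and $m(t)=1-(1-\eta)e^{-t}$ solves $\dot m=1-m$ with $m(0)=\eta$. With $\bar k=3-k$, we assume that

$$\ell^k:=(a-\alpha)v^k-(b-\alpha)v^{\bar k}>0\quad\text{for }k=1,2.\tag{4}$$

This is the hypothesis on $\alpha$ in [1]. It always holds if $v^1=v^2$, and for $v^1>v^2$ it reads $bv^1-av^2<\alpha(v^1-v^2)<av^1-bv^2$. Finally, let

$$\kappa_*=2\eta\min\{\ell^1,\ell^2\}.$$

**Theorem 1.** *Suppose that (4) holds and $\beta_n\lambda_n\to\infty$. Then $z_n\Rightarrow z_\infty$. Furthermore, $\gamma_n(z_n-z_\infty)\Rightarrow0$ for every sequence $\gamma_n>0$ such that*

$$\frac{\gamma_n}{\sqrt n}\to0,\qquad\frac{\gamma_n}{\lambda_n}\to0,\qquad\gamma_ne^{-\kappa\beta_n\lambda_n}\to0\ \text{ for some }\kappa\in(0,\kappa_*).\tag{5}$$

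The proof shows that the second condition can be relaxed to $\gamma_ne^{-c\lambda_n}\to0$ for a suitable $c>0$. The third is automatic when $\beta_n\lambda_n/\log\lambda_n\to\infty$, for example when $\beta_n$ is constant or infinite. In general, the constant $\kappa_*$ cannot be increased, as we prove in Appendix A.

**Proposition 1.** *Suppose that (4) holds, $\beta_n\lambda_n\to\infty$, $\gamma_n/\sqrt n\to0$ and $\gamma_ne^{-\kappa\beta_n\lambda_n}\to\infty$ for some $\kappa>\kappa_*$. Then $\gamma_n\sup_{t\le1}\|z_n(t)-z_\infty(t)\|\to\infty$ in probability.*

**Remark 1.** In [1, Theorem 1], condition (5) is printed with $\kappa=1$. If $\kappa_*>1$, that statement is contained in Theorem 1. If $\kappa_*<1$, it is false: the sequences

$$\beta_n=\frac{\log\lambda_n}{3\lambda_n},\qquad\gamma_n=\frac{\lambda_n^{1/3}}{\log\lambda_n}$$

satisfy the printed conditions, and also those of Proposition 1 for any $\kappa\in(\kappa_*,1)$. Appendix A extends this counterexample to $\kappa_*=1$. Thus Theorem 1 contains the printed statement for all values of $(a,b,\alpha,\eta,v^1,v^2)$ for which it is true.

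The discrepancy arises because the bound on the hyperbolic tangent in [1, Section 5] has a small constant in the exponent, which the hypothesis omits. It affects neither the limit $z_n\Rightarrow z_\infty$ nor the recovery theorem.

**Theorem 2.** *Suppose that (4) holds, $t_n\to\infty$, $t_n/\lambda_n\to0$ and $t_n/(\beta_n\lambda_n)\to0$. Then $\|z_n(t_n)-(1,-1)\|\to0$ in expectation and in probability.*

Theorem 2 of [1] is the case where $\beta_n\lambda_n/\log\lambda_n\to\infty$ and $t_n=c_0\log\lambda_n$ with $0<c_0<1/4$.

## 4 Mean-field approximation

Define the *margin* of node $u$ in configuration $\sigma$ as

$$h(\sigma,u)=x(u)\sum_wJ(u,w)\sigma(w).$$

Give each node an independent Poisson clock of unit rate, and attach to each ring an independent uniform mark in $[0,1]$. When the clock of $u$ rings at time $t$, set its spin to $-x(u)$ if the mark is less than

$$r\big(2\beta_nh(\sigma_n(t^-),u)\big),\tag{6}$$

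and to $x(u)$ otherwise. We call the first outcome a *mistake*. Under this rule a correct spin flips at rate $r(2\beta_nh)$ and an incorrect spin flips at rate $1-r(2\beta_nh)=r(-2\beta_nh)$. By (3), these are the Glauber dynamics.

The *ideal process* $\rho_n$ has the same clocks and initial spins but makes no mistakes. That is, $\rho_n(t,u)=\sigma_n(0,u)$ before the first ring of $u$, and $\rho_n(t,u)=x(u)$ from then on. Its coordinates are independent of each other and of the graph.

Let $S_u$ be the first time at which $\rho_n(t,u)=x(u)$. These times are independent and identically distributed, with $P(S_u>t)=(1-\eta)e^{-t}/2$, and

$$x(u)\rho_n(t,u)=2\cdot\mathbf 1_{\{S_u\le t\}}-1.$$

Hence $E\rho_n(t,u)=x(u)m(t)$, and applying (2) to each community gives

$$E\sup_{t\ge0}\|z(\rho_n(t))-z_\infty(t)\|\le\frac C{\sqrt n}.\tag{7}$$

Let $D(t)$ be the set of nodes that make at least one mistake during $[0,t]$. Outside $D(t)$, the processes $\sigma_n$ and $\rho_n$ agree throughout $[0,t]$. Therefore

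$$\sup_{s\le t}\|z_n(s)-z(\rho_n(s))\|\le\frac{2|D(t)|}{\min\{V_n^1,V_n^2\}}.\tag{8}$$

It remains to bound $f(t):=E|D(t)|/V_n$. The following estimate is proved in Section 6.

**Proposition 2.** *Assume (4) and fix $\kappa\in(0,\kappa_*)$. There exist $c,C>0$ such that, for all large $n$ and all $t\ge0$,*

$$f(t)\le Ce^{Ct}\big(e^{-c\lambda_n}+e^{-\kappa\beta_n\lambda_n}\big).$$

## 5 Proof of Theorems 1 and 2

Fix $\kappa\in(0,\kappa_*)$. By (7), (8) and Proposition 2, for all large $n$ and all $t\ge0$,

$$E\sup_{s\le t}\|z_n(s)-z_\infty(s)\|\le\frac C{\sqrt n}+Ce^{Ct}\big(e^{-c\lambda_n}+e^{-\kappa\beta_n\lambda_n}\big).\tag{9}$$

For fixed $t$, the right-hand side vanishes if $\beta_n\lambda_n\to\infty$, and it is $o(1/\gamma_n)$ if (5) holds with this $\kappa$. Markov's inequality then yields Theorem 1.

Under the hypotheses of Theorem 2, the right-hand side also vanishes for $t=t_n$. Since $z_\infty(t_n)\to(1,-1)$, Theorem 2 follows. ∎

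**Remark 2.** A node that is misclassified at time $t$ either lies in $D(t)$ or has not been updated. The expected number of such nodes is thus at most $V_n[f(t)+e^{-t}]$. If $\min\{1,\beta_n\}\lambda_n\ge C'\log n$ for a large enough constant $C'$, this vanishes at $t=2\log n$. In that regime the algorithm achieves exact recovery.

## 6 Approximation errors

Let $d(u)=\sum_w|J(u,w)|$ and fix $K>1+(2a+|\alpha|)(v^1+v^2)$. We have $d(u)\le\deg(u)+|\alpha_n|V_n$ and $Ee^{\deg(u)}\le(1+(e-1)a_n)^{V_n}\le e^{2a_nV_n}$. Hence, for all large $n$,

$$Ed(u)\le K\lambda_n\qquad\text{and}\qquad Ee^{d(u)-K\lambda_n}\le e^{-\lambda_n}.\tag{10}$$

Given $\delta>0$, call $u\in\mathcal V_n^k$ *atypical* at time $t$ if

$$|h(\sigma_n(t),u)-\lambda_n\ell^km(t)|\ge2\delta\lambda_n,$$

and let $q(t)$ be the expected fraction of atypical nodes.

**Lemma 1.** *For each $\delta>0$ there exist $c,C>0$ such that $q(t)\le3e^{-c\lambda_n}+Cf(t)$ for all large $n$ and all $t\ge0$.*

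*Proof.* We first consider the ideal process. For $u\in\mathcal V_n^k$, the margin $h(\rho_n(t),u)$ is the sum of the independent variables $x(u)J(u,w)\rho_n(t,w)$ over $w\ne u$. Its mean is

$$m(t)\big[(a_n-\alpha_n)(V_n^k-1)-(b_n-\alpha_n)V_n^{\bar k}\big]=\lambda_n\ell^km(t)+o(\lambda_n),$$

uniformly in $t$. The summands are bounded by $B=1+|\alpha|/a$, because $\lambda_n/n\le1/a$. Their second moments add up to at most $B\,Ed(u)\le BK\lambda_n$. Applying (1) with $y=\delta\lambda_n/2$, we find $c\in(0,1]$ such that, for all large $n$,

$$P\big(|h(\rho_n(t),u)-\lambda_n\ell^km(t)|\ge\delta\lambda_n\big)\le2e^{-c\lambda_n}.\tag{11}$$

Next we compare the two processes, which agree outside $D(t)$. The symmetry of $J$ and the inequality $y\le e^y$, applied to $y=d(w)-K\lambda_n$, give

$$\sum_u|h(\sigma_n(t),u)-h(\rho_n(t),u)|\le2\sum_{w\in D(t)}d(w)\le2K\lambda_n|D(t)|+2\sum_{w\in\mathcal V_n}e^{d(w)-K\lambda_n}.\tag{12}$$

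This bound holds for every realization, so the dependence between $D(t)$ and the graph plays no role.

If $u$ is atypical, then either the event in (11) occurs or the term of $u$ on the left of (12) is at least $\delta\lambda_n$. By Markov's inequality and (10),

$$q(t)\le2e^{-c\lambda_n}+\frac{2K\lambda_nf(t)+2e^{-\lambda_n}}{\delta\lambda_n}.$$

The lemma follows, with $C=2K/\delta$, once $\delta\lambda_n\ge2$. ∎

*Proof of Proposition 2.* Take $\delta=(\kappa_*-\kappa)/4$. Since $m(t)\ge\eta$, a node that is not atypical satisfies $2h(\sigma_n(t),u)\ge(\kappa_*-4\delta)\lambda_n=\kappa\lambda_n$. By (6), such a node makes mistakes at rate at most $e^{-\kappa\beta_n\lambda_n}$, while an atypical node makes them at rate at most one.

The size of $D(t)$ is at most the number of mistakes in $[0,t]$, whose mean is the integral of the expected total rate. Lemma 1 therefore gives

$$f(t)\le\int_0^t\big[e^{-\kappa\beta_n\lambda_n}+q(s)\big]\,ds\le\big(e^{-\kappa\beta_n\lambda_n}+3e^{-c\lambda_n}\big)t+C\int_0^tf(s)\,ds.$$

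By Grönwall's inequality, $f(t)\le(e^{-\kappa\beta_n\lambda_n}+3e^{-c\lambda_n})\,te^{Ct}$. Enlarging $C$ completes the proof. ∎

## 7 Open problems

1. The factor $e^{Ct}$ in Proposition 2 ignores that later updates repair mistakes. Accounting for this might identify the smallest degree at which the dynamics achieve exact recovery.

2. Our constants degenerate as $\eta\to0$. It would be interesting to know how fast $\eta$ may vanish, in terms of $\lambda_n$, while almost exact recovery still holds.

## Appendix A: Sharpness of the temperature condition

*Proof of Proposition 1.* Choose $k$ with $2\eta\ell^k=\kappa_*$, and then $T\in(0,1]$ and $\delta>0$ with $2\ell^km(T)+4\delta\le\kappa$. The hypotheses force $\beta_n<\infty$ for large $n$. Let

$$p_n=r(\kappa\beta_n\lambda_n)\ge\tfrac12e^{-\kappa\beta_n\lambda_n}.$$

Then $\gamma_np_n\to\infty$, and hence $np_n\to\infty$.

Call a ring *low* if its mark is less than $p_n$. A low ring of $u\in\mathcal V_n^k$ in $[0,T]$ is a mistake unless the margin of $u$ exceeds $\kappa\lambda_n/2$, in which case $u$ is atypical. Each node has low rings at rate $p_n$, independently of the past. Thus the expected number of low rings in $\mathcal V_n^k$ during $[0,T]$ that are not mistakes is at most

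$$p_nV_n\int_0^Tq(t)\,dt=o(np_n).$$

Here we used Lemma 1, and Proposition 2 with any exponent in $(0,\kappa_*)$.

The number of nodes in $\mathcal V_n^k$ that ring exactly once in $[0,T]$, and whose ring is low, is binomial with parameters $V_n^k$ and $Te^{-T}p_n$. Its mean diverges. So, with probability tending to one, at least $Te^{-T}p_nV_n^k/2$ of these nodes make a mistake at their only ring. At time $T$ they are wrong in $\sigma_n$ and correct in $\rho_n$.

No node is ever correct in $\sigma_n$ and wrong in $\rho_n$, so these discrepancies cannot cancel. Hence

$$|z_n^k(T)-z^k(\rho_n(T))|\ge Te^{-T}p_n$$

with probability tending to one. Since $\gamma_np_n\to\infty$, and $\gamma_n\|z(\rho_n(T))-z_\infty(T)\|\to0$ in probability by (7), the claim follows. ∎

Now suppose that $\kappa_*=1$, and keep the sequences of Remark 1. For $j\ge2$, the community sizes $\lceil(1-1/j)v^kn\rceil$ define a model with critical constant $1-1/j$. By Proposition 1, there are integers $n_2<n_3<\cdots$ such that, in the $j$-th model,

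$$P\Big(\gamma_n\sup_{t\le1}\|z_n(t)-z_\infty(t)\|>1\Big)>\frac12\quad\text{for all }n\ge n_j.$$

Use the $j$-th model for $n_j\le n<n_{j+1}$. Then $V_n^k/n\to v^k$ and the printed conditions hold, but $\gamma_n(z_n-z_\infty)$ does not converge to zero.

## Appendix B: General initial conditions

The theorems of [1] are stated for independent disclosure, but a comment there notes that only the initial magnetizations matter. For completeness we recover this extension. Since (11) is no longer available, we replace it by a union bound over configurations, an idea taken from [1].

**Proposition 3.** *Theorems 1 and 2 hold for any initial configurations, possibly depending on the graph, such that $\sqrt n\,[z_n(0)-z_\infty(0)]$ is tight.*

*Proof.* Fix $\kappa\in(0,\kappa_*)$ and let $\delta=(\kappa_*-\kappa)/4$. For deterministic $\sigma$ and $u\in\mathcal V_n^k$,

$$Eh(\sigma,u)=\lambda_nx(u)\big[(a-\alpha)v^kz^k(\sigma)+(b-\alpha)v^{\bar k}z^{\bar k}(\sigma)\big]+o(\lambda_n),$$

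uniformly in $\sigma$. The main term is at least $\kappa_*\lambda_n/2$ when $z(\sigma)$ lies on the curve $z_\infty$. Let $\Gamma$ be the set of configurations whose magnetization is within $\theta$ of this curve. For a small enough $\theta>0$ and all large $n$, we have $Eh(\sigma,u)\ge(\kappa/2+\delta)\lambda_n$ for all $\sigma\in\Gamma$ and all $u$.

For $\sigma\in\Gamma$ and nonempty $S\subset\mathcal V_n$, the sum $\sum_{u\in S}h(\sigma,u)$ is a constant plus a linear combination of at most $|S|V_n$ independent edge indicators, with coefficients in $[-2,2]$. By (1), this sum is at most $\kappa\lambda_n|S|/2$ with probability at most $2e^{-c\lambda_n|S|}$. There are at most $4^{V_n}$ pairs $(\sigma,S)$, and $4<e^2$. So, with probability tending to one, every $\sigma\in\Gamma$ has at most $2V_n/(c\lambda_n)$ nodes with margin at most $\kappa\lambda_n/2$.

Let $\tau=\inf\{t:\|z_n(t)-z_\infty(t)\|>\theta\}$ and $\varepsilon_n=1/\lambda_n+e^{-\kappa\beta_n\lambda_n}$. For a graph with the above property, mistakes occur at total rate at most $Cn\varepsilon_n$ before $\tau$. Thus $|D(t_n\wedge\tau)|=O_P(nt_n\varepsilon_n)$ for any deterministic $t_n>0$, where $O_P$ denotes boundedness in probability.

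Condition on $\sigma_n(0)$ and apply (2) to the first rings of the initially wrong nodes in each community. Together with the tightness assumption, this gives $\sup_t\|z(\rho_n(t))-z_\infty(t)\|=O_P(n^{-1/2})$. By (8),

$$\sup_{t\le t_n\wedge\tau}\|z_n(t)-z_\infty(t)\|=O_P\big(n^{-1/2}+t_n\varepsilon_n\big).$$

By right continuity, the left-hand side is at least $\theta$ when $\tau\le t_n$. If $t_n\varepsilon_n\to0$, it follows that $P(\tau\le t_n)\to0$, so the bound holds on all of $[0,t_n]$.

Taking $t_n$ constant gives Theorem 1. The times in Theorem 2 also satisfy $t_n\varepsilon_n\to0$, and convergence in expectation follows because $z_n$ is bounded. ∎
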